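\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\av}[1]{\big\langle\!\big\langle{#1}\big\rangle\!\big\rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{\bf Inhomogeneous (F,D$p$) bound states\\ from an exact boundary state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the Type II boundary state of an (F,D$p$) bound state whose
electric potential and shape are given by an arbitrary harmonic polynomial.
The construction is exact in $\alpha'$ and in the potential, although the
boundary interaction is in general not Gaussian. We prove that the state is
finite and superconformally invariant, and we determine its couplings to all
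massless NS-NS and R-R fields. They equal the Dirac-Born-Infeld and
Wess-Zumino couplings averaged over an explicit ensemble of classical
solutions. From them we obtain the linearized supergravity fields and the
thickness of the brane. We also show that the cylinder amplitude between any
two members of the family vanishes. A linear potential gives back the known
bound states with a constant electric field.
\end{abstract}

\section{Introduction}

A boundary state collects in a single closed string vector the couplings of
a D brane to the bulk \cite{CLNY}, and its massless components determine the
fields that the brane produces \cite{CPB}. Di Vecchia, Frau, Lerda and
Liccardo \cite{DFLL} applied this method to the (F,D$p$) bound states of
fundamental strings and D$p$ branes. They showed that the boundary state of
$n$ branes with the constant electric field $f=-m/\sqrt{m^2+n^2}$ reproduces
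the Dirac-Born-Infeld and Wess-Zumino couplings and the asymptotic
supergravity fields, and that two identical such objects exert no force on
each other.

A constant field describes strings dissolved uniformly in a flat brane. It is
the simplest member of the infinite family of BPS configurations
\cite{CM,GIB}
\begin{equation}
X^9=\Phi(x)~,\qquad \hat F_{0a}=\partial_a\Phi(x)~,\qquad \nabla^2\Phi=0~,
\label{bps}
\end{equation}
where $x^a$, $a=1,\ldots,p$, are the spatial world-volume coordinates and
$\hat F=2\pi\alpha'F$. For linear $\Phi$ this is a uniform (F,D$p$) state in
rotated coordinates, as is familiar from string junctions \cite{DM}. For any
other $\Phi$ the brane is curved and the density of strings varies along it.

Much less is known about the string description of the inhomogeneous case.
Thorlacius \cite{THOR} showed that the beta function of (\ref{bps}) vanishes
to all orders of world-sheet perturbation theory. K.~Hashimoto \cite{KH}
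wrote the boundary state for a general background as a Wilson loop acting on
a flat brane, verified its BRST invariance formally, and evaluated it through
order $\alpha'\partial^2$; see also Ref.~\cite{SATO}. To our knowledge the
state has been evaluated exactly only for $\Phi$ at most quadratic, when the
boundary interaction is Gaussian. This was done in the T-dual frame by Durin
and Pioline \cite{DP}, who left potentials of higher degree as an open
question, and by Hikida, Takayanagi and Takayanagi \cite{HTT}, who also let
the coefficients depend on a light-cone coordinate. For more general profiles,
closed string couplings have been computed at a fixed order in the open string
fields \cite{HK} or in derivatives \cite{WYL,D3}. The supergravity fields of
(\ref{bps}) have been studied with a classical source \cite{GKMT,LUNIN}.

In this paper we solve the problem for a harmonic polynomial $\Phi$ of
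\emph{any} degree. First, we prove that the regulated Wilson loop state has a
limit at every mass level, without counterterms, and that the limit is
superconformally invariant. Second, we compute its massless couplings. Let
$\xi^a(\sigma)$ be the Gaussian field on the circle with covariance
$-2\alpha'\delta^{ab}\ln|2\sin\frac{\sigma-\sigma'}{2}|$, and set
\begin{equation}
Y(x)=\int_0^{2\pi}\frac{d\sigma}{2\pi}\;\Phi\big(x+\xi(\sigma)\big)~.
\label{Ydef}
\end{equation}
This is a random harmonic polynomial, so each of its realizations is again a
solution of the form (\ref{bps}). We find that the coupling to every massless
NS-NS or R-R field is
\begin{equation}
{\cal J}_{\rm exact}[\Phi]=\av{{\cal J}_{\rm DBI+WZ}[Y]}~,
\label{main}
\end{equation}
where the brackets denote the average over $\xi$. Third, we show that the
cylinder amplitude vanishes for any two potentials $\Phi_1$ and $\Phi_2$.
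None of this relies on an expansion in $\Phi$, which in fact diverges as soon
as the degree exceeds two. For linear $\Phi$ one has $Y=\Phi$, and the
boundary state results of Ref.~\cite{DFLL} follow.

In Section~2 we construct the state. In Section~3 we derive \eq{main} and the
classical fields, and in Section~4 the no-force condition. Section~5 evaluates
the profile of the brane and compares it with known amplitudes, and Section~6
says what remains open. The estimates needed to remove the regulator are
proved in two appendices.

\section{The boundary state with a harmonic electric potential}

\subsection{The flat brane and the boundary variables}

We follow the conventions of Ref.~\cite{DFLL} and take $1\le p\le 8$. We write
$y=x^9$, and $z^i$ for the other $8-p$ transverse coordinates. In operator
formulas we set $\alpha'=2$. We use $\oint=\int_0^{2\pi}d\sigma/2\pi$ and
expand every boundary field as $A(\sigma)=\sum_l A_l\,\e^{\ii l\sigma}$. The
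fermionic indices $r,s$ are half-integers in the NS-NS sector and integers in
the R-R sector.

Let $\ket{B_0}=\ket{B_0,\eta}$, $\eta=\pm1$, be the state of one flat D$p$
brane at $y=z=0$, including the factor $T_p/2$ and the ghost part
\cite{BILLO}. Let $S_0$ be the matrix equal to $+1$ on the Neumann and $-1$ on
the Dirichlet directions. With the reflected right movers
\begin{equation}
\hat\alpha_l=-S_0\,\tilde\alpha_{-l}~,\qquad
\hat\psi_r=\ii\eta\,S_0\,\tilde\psi_{-r}~,
\end{equation}
the matter oscillators enter $\ket{B_0}$ through
\begin{equation}
\exp\Big[\sum_{l>0}\frac1l\,\alpha_{-l}\cdot\hat\alpha_l
+\sum_{r>0}\psi_{-r}\cdot\hat\psi_r\Big]~.
\label{flat}
\end{equation}
We introduce, for all modes including the zero modes,
\begin{equation}
u_l=\tfrac12(\alpha_l+\hat\alpha_l)~,\quad v_l=\alpha_l-\hat\alpha_l~,\quad
\theta_r=\tfrac12(\psi_r+\hat\psi_r)~,\quad \pi_r=\psi_r-\hat\psi_r~.
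\end{equation}
Their only non-zero brackets, and the overlap conditions, are
\begin{equation}
[v^\mu_l,u^\nu_j]=l\,\eta^{\mu\nu}\delta_{l+j,0}~,\quad
\{\pi^\mu_r,\theta^\nu_s\}=\eta^{\mu\nu}\delta_{r+s,0}~,\quad
v_l\ket{B_0}=\pi_r\ket{B_0}=0~.
\label{alg}
\end{equation}
We work in a basis in which the centre of mass position $x^a$ and the momentum
$k=p^9=u^9_0$ are diagonal, so that $v_0^a=-2\ii\,\partial_a$ and $u_0^a=0$.

The spatial Neumann coordinates on the boundary, cut off at mode $N$, are
\begin{equation}
X^a_N(\sigma)=x^a+\xi^a_N(\sigma)~,\qquad
\xi^a_N(\sigma)=\sum_{0<|l|\le N}\xi^a_l\,\e^{\ii l\sigma}~,\qquad
\xi^a_l=\frac{2\ii}{l}\,u^a_l~.
\end{equation}
The $\xi_l^a$ commute and obey $\xi_l^\dagger=\xi_{-l}$. When they are
diagonalized, the Neumann state is a constant wave function, the vacuum is
proportional to $\exp(-\frac12\sum_{l>0}l|\xi_l|^2)$, and a Fock state is the
vacuum times a polynomial. Hence the overlap of $F(\xi)\ket{B_0}$ with a Fock
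state of the $X^a$ oscillators is $\av{P\,F}$. Here $P$ is a polynomial in
finitely many $\xi_l$, and the average is Gaussian with
\begin{equation}
\av{\xi^a_l\,\xi^b_j}=\frac{\alpha'}{|l|}\,\delta^{ab}\delta_{l+j,0}~,\qquad
G(\sigma)\equiv\sum_{l\ne0}\frac{\alpha'}{|l|}\,\e^{\ii l\sigma}
=-2\alpha'\ln\Big|2\sin\frac\sigma2\Big|~.
\label{cov}
\end{equation}

\subsection{Construction of the state}

Take the null vector $\zeta^\mu=(1,0,\ldots,0,1)$ and define
\begin{equation}
J(\sigma)=\zeta\cdot u(\sigma)=2\pi P^9+\frac1{\alpha'}\,\partial_\sigma X^0~,
\qquad \lambda(\sigma)=\zeta\cdot\theta(\sigma)~,
\end{equation}
where $P^9$ is the momentum density. The first term of $J$ displaces the brane
and the second couples to the electric potential. The supersymmetric Wilson
loop \cite{CLNY,KH} of the background (\ref{bps}) is $\e^{-\ii W_N}$, with
\begin{equation}
W_N=\oint\Big[\Phi\,J-2\ii\,E_a\,\theta^a\lambda\Big]~.
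\label{W}
\end{equation}
Here and below $E_a=\partial_a\Phi$ and $\Phi_{ab}=\partial_a\partial_b\Phi$.
Inside $\oint$, and in their Fourier modes $\Phi_l$, $E_{a,l}$, $\Phi_{ab,l}$,
these functions are evaluated at $X_N(\sigma)$. The fermions are not cut off.
For $n$ coincident branes we define
\begin{equation}
\ket{B_\Phi,\eta}=n\lim_{N\to\infty}\e^{-\ii W_N}\ket{B_0,\eta}~,
\label{state}
\end{equation}
the limit being taken in the overlap with each Fock state of finite level.
Since $W_N$ is bilinear in the fermions, the GSO projection selects the same
combinations of $\eta=\pm1$ as for the flat brane.

To show that the limit exists we eliminate the annihilation operators. Write
\begin{equation}
\theta_r=\vartheta_r+\tfrac12\sgn(r)\,\pi_r~,\qquad \sgn(0)=0~.
\label{split}
\end{equation}
Then $\vartheta_r$ is the creation operator $\psi_r$ for $r<0$ and
$\hat\psi_r$ for $r>0$, and all the $\vartheta_r$ anticommute. Because
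$\zeta^2=0$, the operators $\zeta\cdot v_l$ and $\zeta\cdot\pi_r$
(anti)commute with everything in $W_N$, and they annihilate $\ket{B_0}$. We
may therefore replace $\lambda_r$ by $\zeta\cdot\vartheta_r$, and $J_l$ by
$\zeta\cdot\alpha_l$, $k$ or $\zeta\cdot\hat\alpha_l$ for $l<0$, $l=0$ or
$l>0$. It follows that \emph{in the overlap with a state of level $L$ only the
modes of $J$, $\lambda$ and $\vartheta$ with index at most $L$ in modulus
contribute, and all of them except $J_0=k$ are nilpotent}.

Next put $\chi^a=\lambda E_a$. By \eq{split} the fermionic part of $-\ii W_N$
is $V_\vartheta+V_\pi$, where
\begin{equation}
V_\vartheta=-2\sum_s\vartheta^a_s\chi^a_{-s}~,\qquad
V_\pi=-\sum_s\sgn(s)\,\pi^a_s\chi^a_{-s}~.
\end{equation}
We have $V_\pi\ket{B_0}=0$ and
\begin{equation}
\tfrac12[V_\pi,V_\vartheta]=\sum_s\sgn(s)\,\chi^a_s\chi^a_{-s}
=\oint(\cH\chi^a)\,\chi^a~,
\label{contr}
\end{equation}
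where $\cH$ multiplies the mode $s$ by $\sgn(s)$. This commutator commutes
with $V_\vartheta$ and $V_\pi$. It seems to involve arbitrarily high modes of
$E_a$, but they cancel. Indeed
\begin{equation}
\cH\chi^a=\lambda\,\cH E_a+C_a~,\qquad
C_a=\sum_{r,l}\big[\sgn(r+l)-\sgn(l)\big]\,\lambda_r\,E_{a,l}\,
\e^{\ii(r+l)\sigma}~,
\label{C}
\end{equation}
and the first term drops out of \eq{contr} because $\lambda(\sigma)^2=0$. In
$C_a$ only $|l|\le|r|$ occurs. The Baker-Campbell-Hausdorff formula now gives
\begin{equation}
\e^{-\ii W_N}\ket{B_0}=\exp\Big\{\oint\big[-\ii\,\Phi J
-2E_a\vartheta^a\lambda+C_a\lambda E_a\big]\Big\}\ket{B_0}~.
\label{explicit}
\end{equation}
The overlap of this state with a given Fock state has the form
\begin{equation}
\av{{\cal P}(\xi_l,\Phi_l,E_{a,l})\;\e^{-\ii kY_N}}~,\qquad
Y_N(x)=\oint\Phi(x+\xi_N)~,
\label{overlap}
\end{equation}
where ${\cal P}$ is a polynomial in finitely many modes and does not depend on
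$N$.

In Appendix~A we show that each Fourier mode of a harmonic polynomial of $X_N$
converges in $L^q$ for every $q<\infty$. In particular $Y_N$ has a limit $Y$,
which gives \eq{Ydef} its meaning. Since $Y_N$ is real,
$|\e^{-\ii kY_N}-\e^{-\ii kY}|\le|k|\,|Y_N-Y|$. H\"older's inequality then
shows that (\ref{overlap}) converges, uniformly for bounded $x$ and $k$, to a
polynomially bounded function. The same holds for its $x$-derivatives, because
derivatives of $\Phi$ are harmonic. Thus the state (\ref{state}) exists and is
finite at every level.

\subsection{Superconformal invariance}

The cutoff breaks world-sheet supersymmetry, so we must check that no anomaly
survives in the limit. The combination of supercurrent modes that should
annihilate the state is
\begin{equation}
\cG_r=G_r+\ii\eta\,\tilde G_{-r}
=\sum_l\big(u_l\cdot\pi_{r-l}+v_l\cdot\theta_{r-l}\big)~.
\end{equation}
It annihilates $\ket{B_0}$ and acts as a derivation on functions of $x$, $u$
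and $\theta$. Let $\epsilon=\e^{-\ii r\sigma}$, let $P_N$ project on the modes
$|l|\le N$, and let $Q_N=1-P_N$. From \eq{alg},
\begin{equation}
[\cG_r,X^a_N]=-2\ii\,P_N(\epsilon\theta^a)~,\quad
\{\cG_r,\theta^\mu\}=\epsilon\,u^\mu~,\quad
[\cG_r,u^\mu]=\ii\,\partial_\sigma(\epsilon\theta^\mu)~.
\end{equation}
We apply these rules to \eq{W}, integrate the term
$\ii\Phi\,\partial_\sigma(\epsilon\lambda)$ by parts, and use
$\partial_\sigma X^a_N=-2P_Nu^a$. The result is
$\cG_r\,\e^{-\ii W_N}\ket{B_0}=-\ii R_N\,\e^{-\ii W_N}\ket{B_0}$, with
\begin{equation}
R_N=\oint\Big[2\ii\,E_aJ\,Q_N(\epsilon\theta^a)
-2\ii\,\epsilon\lambda E_a\,Q_Nu^a
-4\,\Phi_{ab}\,P_N(\epsilon\theta^b)\,\theta^a\lambda\Big]~.
\label{RN}
\end{equation}
In Appendix~B we prove that every overlap of $R_N\e^{-\ii W_N}\ket{B_0}$ tends
to zero. On the other hand, $\cG_r$ turns a bra of finite level into a finite
sum of such bras, with at most one $x$-derivative, so it commutes with the
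limit. Using $\{\cG_r,\cG_s\}=2(L_{r+s}-\tilde L_{-r-s})$ we conclude that
\begin{equation}
\big(G_r+\ii\eta\,\tilde G_{-r}\big)\ket{B_\Phi,\eta}=0~,\qquad
\big(L_l-\tilde L_{-l}\big)\ket{B_\Phi,\eta}=0
\label{gluing}
\end{equation}
in both sectors. As the ghost part is the standard one, the state is BRST
invariant.

\subsection{The constant field}

Suppose that $E_a$ is constant, and let
${\cal A}^\mu{}_\nu=E^\mu\zeta_\nu-\zeta^\mu E_\nu$, which obeys
${\cal A}^3=0$. Conjugation by $\e^{-\ii W}$ turns $v_l$ into
$v_l+2{\cal A}u_l$ and $\pi_r$ into $\pi_r+2{\cal A}\theta_r$. The overlap
conditions become $\alpha_l=\Lambda\hat\alpha_l$ and
$\psi_r=\Lambda\hat\psi_r$, with $\Lambda=(1+{\cal A})^{-1}(1-{\cal A})$, that
is
\begin{equation}
\Lambda_{\mu\nu}(E)=\eta_{\mu\nu}-2E_\mu\zeta_\nu+2\zeta_\mu E_\nu
-2E^2\zeta_\mu\zeta_\nu~.
\label{Lambda}
\end{equation}
The state is thus the usual coherent state with matrix $S=\Lambda S_0$. This
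matrix is minus the identity in the $z$ directions, and in the directions
$(0,a,9)$ it reads
\begin{equation}
S_{\mu\nu}(E)=\begin{pmatrix}
-1-2E^2&-2E_b&-2E^2\\ 2E_a&\delta_{ab}&2E_a\\ 2E^2&2E_b&-1+2E^2
\end{pmatrix}.
\label{S}
\end{equation}
Take $\Phi=(m/n)\,x^1$ and $\Delta=m^2+n^2$, and use the coordinates
$x^\parallel=(nx^1+my)/\sqrt\Delta$ and $x^\perp=(ny-mx^1)/\sqrt\Delta$. Then
$x^\perp$ is a Dirichlet direction, and
\begin{equation}
-S_{00}=S_{\parallel\parallel}=\frac{1+f^2}{1-f^2}~,\qquad
S_{0\parallel}=-S_{\parallel0}=\frac{2f}{1-f^2}~,\qquad
f=-\frac{m}{\sqrt\Delta}~.
\end{equation}
The zero-mode factor is $n\,\delta(y-\Phi)=n\sqrt{1-f^2}\,\delta(x^\perp)$.
We have recovered the (F,D$p$) state of Ref.~\cite{DFLL}, including its
Born-Infeld normalization.

\section{Massless couplings and classical fields}

\subsection{The exact couplings}

Massless states contain no bosonic oscillators, so in \eq{explicit} we may set
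$J=k$ and average over $\xi$ with no insertion. In the NS-NS sector only the
modes $r=\pm\frac12$ of $\lambda$ and $\vartheta$ contribute. For these modes
the bracket in \eq{C} is non-zero only at $l=0$, and therefore
\begin{equation}
\oint C_a\lambda E_a=-2\,E_{a,0}E_{a,0}\;\lambda_{-1/2}\,\lambda_{1/2}~.
\end{equation}
The part of $-2\oint E_a\vartheta^a\lambda$ with one left and one right mover
is
\begin{equation}
-2E_{a,0}\,\big(\vartheta^a_{-1/2}\lambda_{1/2}
-\lambda_{-1/2}\vartheta^a_{1/2}\big)~.
\end{equation}
Only the zero mode of the electric field appears, and it is a gradient:
$E_{a,0}=\partial_aY_N$. Add the term $\psi_{-1/2}\cdot\hat\psi_{1/2}$ from
\eq{flat}, let $N\to\infty$, and compare with \eq{Lambda}. The matter part of
the state, up to level $\frac12$ on each side, is the NS-NS ground state acted
on by
\begin{equation}
n\,\av{\e^{-\ii kY}\big[\,1+\ii\eta\,\psi_{-1/2}\cdot S(\nabla Y)\cdot
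\tilde\psi_{-1/2}\big]}~.
\label{NS}
\end{equation}
In the R-R sector only $r=0$ contributes, for which $C_a=0$. The massless part
is that of the flat brane acted on by
\begin{equation}
n\,\av{\e^{-\ii kY}\big[\,1-2\,\partial_aY\,\theta^a_0\lambda_0\big]}~.
\label{RR}
\end{equation}

In position space $\e^{-\ii kY}$ becomes $\delta(y-Y(x))$. At each point $x$,
the quantities averaged in Eqs.~(\ref{NS}) and (\ref{RR}) are then those of the
uniform state of Section~2.4 that is tangent to the profile $Y$. For uniform
states these are the couplings of the Dirac-Born-Infeld and Wess-Zumino action
\cite{DFLL}. The terms of that action linear in the bulk fields depend only on
the position, tangent plane and field strength of the brane at each point.
This proves \eq{main}.

All the couplings are built from three densities,
\begin{equation}
(\rho_D,\;\rho_a,\;\rho_F)(x,y)=
\av{\big(1,\;\partial_aY,\;|\nabla Y|^2\big)\,\delta\big(y-Y(x)\big)}~.
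\label{rho}
\end{equation}
Here $\rho_D$ is the density of D$p$ branes and $(\rho_a,\rho_F)$ is the
current of fundamental strings. Since $\nabla^2Y=0$, they all derive from the
single function $\Omega=\frac12\av{|y-Y(x)|}$:
\begin{equation}
\rho_D=\partial_y^2\Omega~,\qquad\rho_a=-\partial_a\partial_y\Omega~,\qquad
\rho_F=\nabla^2\Omega~.
\label{Omega}
\end{equation}
This implies the conservation laws
\begin{equation}
\partial_a\rho_D+\partial_y\rho_a=0~,\qquad
\partial_a\rho_a+\partial_y\rho_F=0~.
\label{cons}
\end{equation}
The mean value property of harmonic functions gives $\av{Y}=\Phi$. Hence
$\int dy\,\rho_D=1$ and $\int dy\,\rho_a=\partial_a\Phi$. The brane number $n$
and the string flux $n\nabla\Phi$, on which Dirac quantization is imposed,
receive no $\alpha'$ corrections.

\subsection{The classical fields}

The fields at first order in $g_sn$ follow by attaching a propagator and
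projecting on the massless states \cite{CPB,DFLL}. Let
$\Sigma_{\mu\nu}=\av{S_{\mu\nu}(\nabla Y)\,\delta(y-Y)}$. By Eqs.~(\ref{S})
and (\ref{cons}), $\Sigma_{\mu\nu}+\eta_{\mu\nu}\rho_D$ is conserved on both
indices. Consequently the auxiliary null vector in the dilaton projector drops
out. The projectors of Ref.~\cite{DFLL} give, for the dilaton, the string frame
metric and the Kalb-Ramond field,
\begin{equation}
-\nabla_9^2\big(\varphi,\;\delta G_{\mu\nu},\;\widehat A_{\mu\nu}\big)
=n\kappa T_p\Big(-\tfrac14\Sigma^\mu{}_\mu-\tfrac12\rho_D,\;
-\Sigma_{(\mu\nu)},\;\Sigma_{[\mu\nu]}\Big)\,\delta^{(8-p)}(z)~.
\end{equation}
Here $\nabla_9^2$ is the Laplacian in all nine spatial directions and $\kappa$
is the gravitational coupling. Define $K_D$, $K_a$ and $K_F$ by
\begin{equation}
-\nabla_9^2\,(K_D,K_a,K_F)=2n\kappa T_p\,(\rho_D,\rho_a,\rho_F)\,
\delta^{(8-p)}(z)~.
\label{poisson}
\end{equation}
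Since $\Sigma^\mu{}_\mu=(2p-8)\rho_D+4\rho_F$, we obtain
\begin{align}
ds^2&=-\big(1-\tfrac12K_D-K_F\big)(dx^0)^2+\big(1-\tfrac12K_D\big)dx^adx^a
-2K_a\,dx^ady\nonumber\\
&\quad+\big(1+\tfrac12K_D-K_F\big)dy^2+\big(1+\tfrac12K_D\big)dz^idz^i~,
\label{fields}\\
\varphi&=\tfrac{3-p}{4}K_D-\tfrac12K_F~,\qquad
\widehat A=-dx^0\wedge\big(K_a\,dx^a+K_F\,dy\big)~.\nonumber
\end{align}
The R-R state (\ref{RR}) is linear in $\rho_D$ and $\rho_a$ with constant
coefficients, which can be read off from the uniform case. With
$\omega=dx^1\wedge\cdots\wedge dx^p$ and $\iota_a$ the contraction with
$\partial_a$, this gives
\begin{equation}
\widehat C_{(p+1)}=-dx^0\wedge\big(K_D\,\omega+K_a\,dy\wedge\iota_a\omega\big)~,
\qquad \widehat C_{(p-1)}=K_a\,\iota_a\omega~.
\label{RRfields}
\end{equation}
For $\Phi=(m/n)x^1$ one has
$(K_D,K_1,K_F)=(n^2,mn,m^2)\,Q_p/(\Delta\,r^{7-p})$, where $r$ is the distance
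from the brane and $Q_p$ is the constant defined in Ref.~\cite{DFLL}.
Eqs.~(\ref{fields}) and (\ref{RRfields}) then reduce to the asymptotic fields
found there. For $\alpha'\to0$ the source is the classical one, as in
Ref.~\cite{GKMT}.

If $\Phi$ has degree $d\ge1$ and $p+d\le7$, \eq{poisson} is solved by
convolution with the Green function, which falls off as the inverse seventh
power of the distance. Indeed, on a line parallel to the $x^a$ axis a
non-constant $Y$ takes each value at most $d$ times, so
$\int_{|Y|<R}|\partial_aY|\,dx^a\le2dR$. Also
$\av{\sup_{|x|<R}|\nabla Y|}=O(R^{d-1})$. The source inside a ball of radius
$R$ is therefore $O(R^{p+d-1})$, and the convolution converges at infinity.
For $d=1$ this is the familiar bound $p<7$. For larger $p+d$ one solves the
Poisson equation with source $\Omega$ and differentiates as in \eq{Omega}. The
fields are then fixed only up to a source-free solution.

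\section{Interaction between two inhomogeneous bound states}

Consider two states with arbitrary data $(n_1,\Phi_1)$ and $(n_2,\Phi_2)$,
separated by a vector $z$. The conjugate state is
$n\lim\bra{B_0,\eta}\e^{\ii W_N}$. We compute the amplitude
$\Gamma=\bra{B_{\Phi_1}}D\ket{B_{\Phi_2}}$ at fixed zero modes $x_1$, $x_2$,
$k$ and fixed cylinder length $t$. The oscillator part of the propagator $D$
is then $\e^{-t{\cal N}}$, where ${\cal N}$ is the total level.

As for travelling waves \cite{HTT}, the null oscillators decouple. To prove
this in every spin structure, let ${\cal B}$ be the generator that boosts
$\alpha_l,\hat\alpha_l$ ($l\ne0$) and $\psi_r,\hat\psi_r$ together in the
$(0,9)$ plane. It does not depend on $\eta$ and commutes with ${\cal N}$. It
leaves the exponent (\ref{flat}) invariant, and its R-R zero-mode part is
proportional to $\theta_0^0\pi_0^9-\theta_0^9\pi_0^0$. Therefore it annihilates
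$\ket{B_0,\eta}$ and $\bra{B_0,\eta'}$ for all $\eta,\eta'$. It also commutes
with the zero-mode regulator of Ref.~\cite{BILLO}, if $(0,9)$ is chosen as one
of the five planes used to define that regulator.

With a suitable normalization of ${\cal B}$, all $\lambda_r$ and all $J_l$ with
$l\neq0$ have weight $+1$. Hence
\begin{equation}
\e^{\mp\ii W_N}=\e^{\mp\ii kY_N}\,\big(1+\text{terms of positive weight}\big)~.
\end{equation}
An operator of non-zero weight has no matrix element between invariant states.
So, level by level, only the factors $\e^{\mp\ii kY_N}$ contribute, and they
contain only the $X^a$ oscillators.

The kernel of $\e^{-t{\cal N}}$ for these oscillators is proportional to
\begin{equation}
\exp\Big\{-\sum_{l>0}\frac l2\Big[\coth(lt)\big(|\xi_l|^2+|\xi'_l|^2\big)
-\frac{2\,{\rm Re}\,\xi_l\cdot\bar\xi'_l}{\sinh(lt)}\Big]\Big\}~.
\end{equation}
It defines a Gaussian probability measure $\av{\cdot}_t$ for the two boundary
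fields, with variance $\alpha'\coth(lt)/l$ for each mode. In each spin
structure the flat brane integrand is thus multiplied by the same function
\begin{equation}
{\cal Z}=\av{\e^{\ii k\,[\,Y_1(x_1;\,\xi)-Y_2(x_2;\,\xi')\,]}}_t~,\qquad
|{\cal Z}|\le1~.
\end{equation}
The limit $N\to\infty$ commutes here with the sum over levels. In fact, in the
Fock space of the $X^a$ the squared norm of $\e^{-t{\cal N}/2}F(\xi)\ket{B_0}$
is a constant times $\av{\bar F(\xi)F(\xi')}_t\le\av{|F|^2}_t$. Appendix~A
applies to this measure too, so the vectors with $F=\e^{-\ii kY_N}$ converge in
norm.

Inserting the flat brane amplitudes \cite{BILLO,DFLL}, we get per unit time
\begin{equation}
\Gamma=\frac{\alpha'T_p^2\,n_1n_2}{16}\int d^px_1\,d^px_2\int_0^\infty dt\;
{\cal K}\;\frac{f_3^8-f_4^8-f_2^8}{f_1^8}~,
\label{Gamma}
\end{equation}
where the $f_i(\e^{-t})$ are the standard functions, $f_2^8$ is the R-R
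contribution, and
\begin{equation}
{\cal K}=\frac{\e^{-(|x_1-x_2|^2+|z|^2)/2\alpha't}}{(2\pi\alpha't)^4}
\int\frac{dk}{2\pi}\;\e^{-\alpha'tk^2/2}\,{\cal Z}~.
\end{equation}
The function ${\cal K}$ is finite, and $f_3^8-f_4^8-f_2^8=0$ by Jacobi's
identity. The integrand of \eq{Gamma} therefore vanishes identically. Any two
members of the family obey the no-force condition at the full string level,
whatever their charges and shapes.

As a check, take $\Phi_1=\Phi_2=(m/n)x^1$ and $n_1=n_2=n$. The integrals over
$x_1-x_2$ and $k$ give the flat result times $n/\sqrt\Delta$. Expressing
$\int dx^1$ through the proper length gives a second such factor. The overall
coefficient is $n^4/\Delta$, as in Ref.~\cite{DFLL}.

\section{The profile of the bound state}

By \eq{rho}, the brane density $\rho_D(x,\cdot)$ is the probability
distribution of $Y(x)$. Self-contractions vanish for harmonic $\Phi$, so Wick's
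theorem gives all its moments as
\begin{equation}
\av{Y^M}=\int\prod_{i=1}^M\frac{d\sigma_i}{2\pi}\,
\prod_{i<j}\e^{G(\sigma_i-\sigma_j)\,\nabla_i\cdot\nabla_j}\;
\Phi(x_1)\cdots\Phi(x_M)\Big|_{x_i=x}~,
\label{moments}
\end{equation}
where the exponentials terminate. For $M=2$ we use
$\oint\e^{sG}=\Gamma(1-2\alpha's)/\Gamma(1-\alpha's)^2$. On a product of two
harmonic functions $2\nabla_1\cdot\nabla_2$ acts as $\nabla^2$, and hence
\begin{equation}
\av{Y^2}={\cal F}\,\Phi^2~,\qquad \int dy\,\rho_F={\cal F}\,|\nabla\Phi|^2~,
\qquad {\cal F}=\frac{\Gamma(1-\alpha'\nabla^2)}
{\Gamma(1-\frac12\alpha'\nabla^2)^2}~.
\label{form}
\end{equation}
For $\alpha'=2$ and $\nabla^2\to t$, the Mandelstam variable, ${\cal F}$ is the
form factor $\Gamma(1-2t)/\Gamma(1-t)^2$ of the disk amplitude with one closed
and two open strings \cite{HK}. This is an independent check of \eq{main} to
all orders in $\alpha'$.

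The brane is centred at $y=\Phi(x)$, and its squared thickness is
\begin{equation}
(\delta y)^2=\sum_{j\ge2}\frac{\oint G^j}{j!}\,|\partial^j\Phi|^2
=\frac{\pi^2}{6}\,\alpha'^2\,|\partial^2\Phi|^2
+2\zeta(3)\,\alpha'^3\,|\partial^3\Phi|^2+\cdots~,
\label{width}
\end{equation}
where $|\partial^j\Phi|^2=\sum(\partial_{a_1}\cdots\partial_{a_j}\Phi)^2$ and
$\zeta(3)$ is the Riemann zeta value. There is no term of order $\alpha'$, in
agreement with Ref.~\cite{KH}. Every coefficient is positive, because the
Fourier coefficients (\ref{cov}) are. The thickness therefore vanishes
identically only for linear $\Phi$. Within our family, the uniform bound states
are the only ones whose Dirac-Born-Infeld couplings are exact.

For $\Phi=\frac12\sum_ac_a(x^a)^2$ with $\sum_ac_a=0$, we have
$Y=\Phi+\sum_{l>0}\sum_ac_a|\xi^a_l|^2$ and
\begin{equation}
\av{\e^{-\ii kY}}=\e^{-\ii k\Phi}\prod_{l>0}\prod_a
\Big(1+\frac{\ii\alpha'kc_a}{l}\Big)^{-1}
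=\e^{-\ii k\Phi}\prod_a\Gamma(1+\ii\alpha'kc_a)~.
\end{equation}
The same product, with $k$ replaced by a winding number, normalizes the T-dual
Gaussian state of Ref.~\cite{HTT}. If $c_1=-c_2=c>0$ and the other $c_a$
vanish, a Fourier transform gives
\begin{equation}
\rho_D=\frac{1}{4\alpha'c}\,\cosh^{-2}\Big(\frac{y-\Phi(x)}{2\alpha'c}\Big)~.
\end{equation}

For degree $d\ge3$ the function $\av{\e^{-\ii kY}}$ is still bounded by one,
but its expansion in $k$, which is the expansion in the number of open string
insertions, has zero radius of convergence. Otherwise $\av{\cosh sY}$ would be
finite for some real $s\neq0$. By the mean value property, $Y_N$ is the average
of $Y$ over the modes $|l|>N$, so Jensen's inequality gives
$\av{\cosh sY}\ge\av{\cosh sY_N}$. For $N\ge2$ we have $\oint G_N^d>0$, with
$G_N$ the truncation of $G$, and by \eq{two} below $Y_N$ has degree exactly $d$
in finitely many Gaussian variables. The last average is then infinite. Thus
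the state (\ref{state}) cannot be obtained by summing a convergent perturbation
series around the flat brane.

\section{Concluding remarks}

We have extended the boundary state description of (F,D$p$) bound states from a
constant electric field to every harmonic polynomial potential. Two properties
make this possible. The boundary current is null, which leaves finitely many
insertions at each mass level. The potential is harmonic, which removes all
self-contractions.

Our proofs do not cover singular potentials such as the Coulomb spike of
Refs.~\cite{CM,GIB}. However, each order in $\alpha'$ of \eq{main} involves
finitely many derivatives of $\Phi$ at one point, and the Taylor polynomials of
a harmonic function are harmonic. Away from the singularities our formulas
therefore define the couplings as formal series, to all orders in $\alpha'$.
For $p=3$ and $\Phi\propto1/|x|$ one has
$|\partial^j\Phi|^2=2^{-j}(2j)!\,\Phi^2/|x|^{2j}$, and \eq{width} becomes
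\begin{equation}
\frac{(\delta y)^2}{\Phi^2}=\frac{\pi^2\alpha'^2}{|x|^4}
+\frac{180\,\zeta(3)\,\alpha'^3}{|x|^6}+\cdots~.
\end{equation}
This series diverges, and we make no claim about the core of the spike.

The fields of Section~3 are of first order in $g_sn$, which is what a single
boundary provides. For non-linear $\Phi$ we have not completed them to a full
supergravity solution; the relevant equations are studied in Ref.~\cite{LUNIN}.
We have also not analysed the open string spectrum, nor the pure fundamental
string limit $n\to0$ raised in Ref.~\cite{DFLL}.

\appendix
\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove the Gaussian estimates used in the text. The argument is the
standard one for Wick powers of a logarithmically correlated field
\cite{SIMON}. Let $\av{\xi^a_l\xi^b_j}=g_l\,\delta^{ab}\delta_{l+j,0}$ with
$0\le g_l=g_{-l}\le{\rm const}/|l|$. This covers both the disk and the
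cylinder. For a real harmonic polynomial $h$ set
$h_l^{(N)}=\oint\e^{-\ii l\sigma}h(x+\xi_N)$. We claim that, for every
$q<\infty$:
\begin{itemize}
\item[(a)] $h_l^{(N)}$ converges in $L^q$ as $N\to\infty$, uniformly for
bounded $x$;
\item[(b)] $\|h_l^{(N)}\|_q$ is bounded by a polynomial in $|x|$, uniformly in
$l$ and $N$;
\item[(c)] $\|h_l^{(N)}\|_q\to0$ as $|l|\to\infty$, uniformly in $N$.
\end{itemize}

A polynomial $P$ of degree at most $d$ in Gaussian variables obeys the
hypercontractive bound $\|P\|_q\le(q-1)^{d/2}\|P\|_2$ for $q\ge2$
(Ref.~\cite{JANSON}, Chapter~5). It is therefore enough to treat $q=2$.

Expand $h(x+\xi_N(\sigma))$ in powers of $\xi_N$. A contraction of two fields
at the same point is proportional to $\delta^{ab}$ and produces $\nabla^2h=0$.
With $G_N=\sum_{0<|l|\le N}g_l\,\e^{\ii l\sigma}$, Wick's theorem thus gives,
for $N\le N'$,
\begin{equation}
\av{h_l^{(N)}\,\overline{h_l^{(N')}}}
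=\sum_{j=0}^{\deg h}\frac{|\partial^jh(x)|^2}{j!}\,\big(G_N^{\,j}\big)_l~.
\label{two}
\end{equation}
Consequently
\begin{equation}
\big\|h_l^{(N')}-h_l^{(N)}\big\|_2^2
=\sum_j\frac{|\partial^jh(x)|^2}{j!}\,\big(G_{N'}^{\,j}-G_N^{\,j}\big)_l~.
\end{equation}
The sequence $g_l$ belongs to $\ell^s$ for every $s>1$. By the Hausdorff-Young
inequality, $G_N$ converges to a function $G$ in every $L^q$ of the circle with
$q<\infty$. Hence $G_N^{\,j}\to G^j$ in $L^1$. This proves (a), and also
justifies \eq{moments}.

The coefficient $(G_N^{\,j})_l$ is a sum of products of the $g$'s, so it is
non-negative and increases with $N$ to $(G^j)_l$. The latter is bounded by
$\|G^j\|_1$, which proves (b). It tends to zero as $|l|\to\infty$ by the
Riemann-Lebesgue lemma, which proves (c).

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Here we show that the overlap of $R_N\e^{-\ii W_N}\ket{B_0}$ with a fixed state
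of level $L$ tends to zero. Take $N>L+|r|$. As in Section~2.2, we may treat
$J$, $\lambda$ and $\vartheta$ as trigonometric polynomials of degree at most
$L$.

The second term of \eq{RN} is linear in the modes $\xi_l$ with $|l|>N$. These
appear nowhere else in the overlap and have zero mean, so this term contributes
exactly zero.

For the other two terms we use Eqs.~(\ref{split}) and (\ref{explicit}), which
give
\begin{equation}
\theta^a\,\e^{-\ii W_N}\ket{B_0}=\Theta^a\,\e^{-\ii W_N}\ket{B_0}~,\qquad
\Theta^a=\vartheta^a-\cH(\lambda E_a)~.
\end{equation}
Likewise $\theta^b_s\theta^a_{s'}$ acts as
$\Theta^b_s\Theta^a_{s'}+\frac12\sgn(s)\,\delta^{ab}\delta_{s+s',0}$. Let
$\cH_N$ multiply the integer mode $l$ by $s_N(l)$, where $s_N(l)=\sgn(l)$ for
$|l|>N$ and $s_N(l)=0$ otherwise. For $|l|>N$ we have $\sgn(l+r)=\sgn(l)$, and
$\epsilon\vartheta$ has no such modes. Together with \eq{C} and $\lambda^2=0$
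this gives
\begin{equation}
Q_N(\epsilon\Theta^a)=-\cH_N(\epsilon\lambda E_a)~,\qquad
\Theta^a\lambda=(\vartheta^a-C_a)\lambda~.
\label{QTheta}
\end{equation}

If $w$ is a fixed trigonometric polynomial with integer modes, then
\begin{equation}
[\cH_N,w]\,E_a=\sum_{j,l}\big[s_N(l+j)-s_N(l)\big]\,w_j\,E_{a,l}\,
\e^{\ii(l+j)\sigma}~,
\label{edge}
\end{equation}
and only $\big||l|-N\big|\le\deg w$ contributes. Call an expression an
\emph{edge term} if it is a sum of monomials in the modes of $E_a$ and
$\Phi_{ab}$, each containing one such $E_{a,l}$, whose number, degrees and
coefficients are bounded independently of $N$. Since $|\e^{-\ii kY_N}|=1$,
H\"older's inequality and properties (b) and (c) of Appendix~A show that the
contribution of an edge term to the overlap tends to zero.

By \eq{QTheta}, the first term of \eq{RN} is proportional to
\begin{equation}
\oint E_aJ\,\cH_N(\epsilon\lambda E_a)
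=\oint w\,E_a\,\cH_NE_a+\oint E_aJ\,[\cH_N,\epsilon\lambda]E_a~,\qquad
w=\epsilon\lambda J~.
\end{equation}
The last integral is an edge term. Since $s_N$ is odd,
$\oint A\,\cH_NB=-\oint(\cH_NA)\,B$, and therefore
\begin{equation}
\oint w\,E_a\,\cH_NE_a=-\frac12\oint E_a\,[\cH_N,w]E_a~,
\end{equation}
which is an edge term as well.

In the third term of \eq{RN}, the contraction of the two $\theta$'s is
proportional to $\Phi_{aa}=0$. In what is left we write $P_N=1-Q_N$. The
identity gives $\Phi_{ab}\Theta^b\Theta^a=0$. By \eq{QTheta} there remains
\begin{equation}
\oint\Phi_{ab}\;\cH_N(\epsilon\lambda E_b)\,(\vartheta^a-C_a)\lambda
=\oint\Phi_{ab}\,\big([\cH_N,\epsilon\lambda]E_b\big)\,
(\vartheta^a-C_a)\lambda~,
\end{equation}
where we used $\lambda^2=0$ once more. The factor $(\vartheta^a-C_a)\lambda$
contains a bounded number of monomials, and the integral selects one mode of
$\Phi_{ab}$ for each monomial in the rest of the integrand. This is again an
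edge term. All three contributions vanish in the limit, which completes the
proof of \eq{gluing}.

\begin{thebibliography}{99}
\bibitem{CLNY} C.G. Callan, C. Lovelace, C.R. Nappi and S.A. Yost,
Nucl. Phys. {\bf B308} (1988) 221.
\bibitem{CPB} P. Di Vecchia, M. Frau, I. Pesando, S. Sciuto, A. Lerda and
R. Russo, {\it Classical p-branes from boundary state}, hep-th/9707068.
\bibitem{DFLL} P. Di Vecchia, M. Frau, A. Lerda and A. Liccardo,
{\it (F,Dp) bound states from the boundary state}, hep-th/9906214.
\bibitem{CM} C.G. Callan and J.M. Maldacena,
{\it Brane dynamics from the Born-Infeld action}, hep-th/9708147.
\bibitem{GIB} G.W. Gibbons,
{\it Born-Infeld particles and Dirichlet p-branes}, hep-th/9709027.
\bibitem{DM} K. Dasgupta and S. Mukhi,
{\it BPS nature of 3-string junctions}, hep-th/9711094.
\bibitem{THOR} L. Thorlacius,
{\it Born-Infeld string as a boundary conformal field theory}, hep-th/9710181.
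\bibitem{KH} K. Hashimoto,
{\it Generalized supersymmetric boundary state}, hep-th/9909095;
see also hep-th/9909027.
\bibitem{SATO} Y. Sato,
{\it Boundary state of multiple D0-branes and closed string coupling},
hep-th/0703217.
\bibitem{DP} B. Durin and B. Pioline,
{\it Open strings in relativistic ion traps}, hep-th/0302159.
\bibitem{HTT} Y. Hikida, H. Takayanagi and T. Takayanagi,
{\it Boundary states for D-branes with traveling waves}, hep-th/0303214.
\bibitem{HK} A. Hashimoto and I.R. Klebanov,
{\it Decay of excited D-branes}, hep-th/9604065.
\bibitem{WYL} N. Wyllard,
{\it Derivative corrections to D-brane actions with constant background
fields}, hep-th/0008125.
\bibitem{D3} {\it Complete D3-brane actions at order $(\alpha')^2$},
arXiv:2612.31208.
\bibitem{GKMT} A. Gomberoff, D. Kastor, D. Marolf and J. Traschen,
{\it Fully localized brane intersections: the plot thickens}, hep-th/9905094.
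\bibitem{LUNIN} O. Lunin,
{\it Strings ending on branes from supergravity}, arXiv:0706.3396.
\bibitem{BILLO} M. Bill\'o, P. Di Vecchia, M. Frau, A. Lerda, I. Pesando,
R. Russo and S. Sciuto, {\it Microscopic string analysis of the D0-D8 brane
system and dual R-R states}, hep-th/9802088.
\bibitem{SIMON} B. Simon, {\it The $P(\phi)_2$ Euclidean (Quantum) Field
Theory}, Princeton University Press (1974).
\bibitem{JANSON} S. Janson, {\it Gaussian Hilbert Spaces},
Cambridge University Press (1997).
\end{thebibliography}

\end{document}
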